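\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Regularity of every order over bumpy boundaries]{Regularity of every order for the stationary Navier-Stokes equations over bumpy boundaries without smoothness or structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study stationary Navier-Stokes flows with the no-slip condition on a wall which is only known to lie in a thin layer. We give a necessary and sufficient condition for the mesoscopic Lipschitz estimate. The condition holds above every bounded graph, however irregular, with absolute constants. It also holds in bumpy John domains, and it fails for some smooth walls. Under this condition alone, with no periodicity and no smallness of the solution, we prove an expansion of every order with constants of Gevrey growth, and a local wall law with sharp error. For the Stokes equations we obtain Liouville theorems of every order and large-scale analyticity.

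\section{Introduction}

The subject of this paper is the behavior of a steady viscous flow near a rough wall, at scales larger than the height of the roughness. We call \emph{bumpy half-space} any open set $\Omega$ such that
\[
\R^3_+\subset\Omega\subset\{y_3>-1\}.
\]
For $\ep\in(0,\frac12]$ we put $\Omega^\ep=\ep\Omega$ and consider
\begin{equation}\tag{NS$^\ep$}\label{NS}
\left\{
\begin{array}{ll}
-\Delta u^\ep+\nabla p^\ep=-u^\ep\cdot\nabla u^\ep&\mbox{in }B_1\cap\Omega^\ep\\
\nabla\cdot u^\ep=0&\mbox{in }B_1\cap\Omega^\ep\\
u^\ep=0&\mbox{on }B_1\cap\partial\Omega^\ep.
\end{array}\right.
\end{equation}
Here $B_r$ is the ball of radius $r$ centered at the origin. Velocities are extended by zero outside the fluid, and their size at scale $r$ is measured by
\[
[f]_r=r^{-\frac32}\|f\|_{L^2(B_r)}.
\]

Rough walls were first studied through wall laws, which replace the wall by a plane carrying an effective boundary condition; see J\"ager and Mikeli\'c \cite{JM}, G\'erard-Varet \cite{GV}, G\'erard-Varet and Masmoudi \cite{GM}, and, for random pipes, Higaki, Lu and Zhuge \cite{HLZ}. The regularity theory descends from the work of Avellaneda and Lin \cite{AL} in homogenization. For elliptic systems, Lipschitz estimates uniform in $\ep$ were proved by Kenig and Prange \cite{KP1,KP2} over graphs, and by Zhuge \cite{Z} over arbitrary microscopic roughness.

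For fluids the pressure has imposed restrictions on the wall. Higaki and Prange \cite{HP} proved the mesoscopic Lipschitz estimate $[u^\ep]_r\le C_Mr$ for large solutions of \eqref{NS} over a Lipschitz graph. They also approximated $u^\ep$ by a linear shear flow with error $r^{1+\mu}+\ep^{1/2}r^{1/2}$, $\mu<1$. Higaki, Prange and Zhuge \cite{HPZ} treated bumpy John domains, in which a Bogovskii operator is available. Assuming that $\nabla u^\ep$ has size $M$ in $L^2$, they proved the Lipschitz estimate with constant $C(M+M^{4+\delta})$, a $C^{1,\mu}$ estimate, and, for periodic walls, a $C^{2,\mu}$ estimate. Higaki and Zhuge \cite{HZ} reached every order for the linear Stokes equations in periodic John domains, with constants whose dependence on the order is not specified.

These works leave two questions open. Which walls admit the Lipschitz estimate? Does higher regularity need periodicity or linearity? We answer both.

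\subsection*{Outline and novelty of our results}

Let $\Gamma=\partial\R^3_+$, let $S=\{-1<y_3<0\}$ be the rough layer, and let $Q_r(z)=z+(-r,r)^3$. For $\ell\ge1$ define
\[
\omega(\ell)=\sup\|\nabla u\|_{L^2(S\cap Q_\ell(z))},
\]
where the supremum is over $z\in\Gamma$ and over no-slip solutions $u$ of the Stokes equations in $\Omega\cap Q_{4\ell}(z)$ with $\|\nabla u\|_{L^2(Q_{4\ell}(z))}\le1$. Weak solutions are defined at the end of this section. We say that $\Omega$ is \emph{non-trapping at scale $\ell_0$} if
\[
\omega(\ell_0)\le\delta_0,
\]
where $\delta_0>0$ is an absolute constant fixed in Section \ref{sec.BL}. In words, at one scale the layer cannot hold a substantial part of the energy of a flow.

\begin{theorem}[mesoscopic Lipschitz estimate]\label{thm.lip}
Let $\Omega$ be a bumpy half-space.

\noindent{\rm(i)} Assume that $\Omega$ is non-trapping at scale $\ell_0$. Let $\ep\in(0,\frac12]$, $M\in(0,\infty)$, and let $u^\ep$ be a weak solution of \eqref{NS} with
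\begin{equation}\label{M}
\|\nabla u^\ep\|_{L^2(B_1)}\le M.
\end{equation}
Then for all $r\in[\ep,1]$,
\begin{equation}\label{lip}
r^{-1}[u^\ep]_r+[\nabla u^\ep]_r+r^{-\frac32}\|p^\ep-\bar p\|_{L^2(B_r^+)}\le C(M+M^4),
\end{equation}
where $B_r^+=B_r\cap\R^3_+$, $\bar p$ is the mean of $p^\ep$ on $B_1^+$, and $C$ depends only on $\ell_0$.

\noindent{\rm(ii)} Conversely, assume that for one $M>0$ the quantity $[\nabla u^\ep]_{2\ep}$ is bounded uniformly over $\ep\in(0,\frac12]$, over horizontal translates of $\Omega$, and over weak solutions of \eqref{NS} satisfying \eqref{M}. Then $\Omega$ is non-trapping at some scale.

\noindent{\rm(iii)} Every domain $\{y_3>\gamma(y')\}$ with $\gamma:\R^2\to[-1,0]$ upper semicontinuous is non-trapping at an absolute scale $\ell_0$. Every bumpy John domain of \cite{HPZ} is non-trapping at a scale depending only on its John constant.
\end{theorem}

\begin{remark}
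(i) Upper semicontinuity just says that the domain is open. The wall may have outward cusps, fins and arbitrarily narrow trenches, so it need not be John. For Lipschitz $\gamma$, the Caccioppoli inequality of \cite[Appendix B]{HP} turns an $L^2$ bound on $u^\ep$ into a bound on $\nabla u^\ep$ in a smaller set. Thus Theorem \ref{thm.lip} contains \cite[Theorem 1]{HP}. The pressure is estimated above the layer because we have no Bogovskii operator inside it.

\noindent(ii) Some hypothesis on $\Omega$ is needed. Example~\ref{sec.example} gives a smooth connected bumpy half-space for which even the bound on $[u^\ep]_r$ fails.

\noindent(iii) There is a dichotomy: either $\omega(\ell)>\delta_0$ for all $\ell$, or $\omega(\ell)\le C\ell^{-1/2}$ for all $\ell$; see Lemma \ref{lem.lip}. So the value of $\delta_0$ is immaterial.
\end{remark}

From now on $\Omega$ is non-trapping at scale $\ell_0$. In the statements below $A$ is an absolute constant, $C$ depends only on $\ell_0$, and
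\[
m=M(1+M)^3,\qquad \Lambda=(1+M)^2.
\]

\begin{theorem}[expansion of every order]\label{thm.exp}
Let $u^\ep$ be a weak solution of \eqref{NS} satisfying \eqref{M}, and let $k\ge1$. There are fields $U_1,\dots,U_k$ with the following properties.

\noindent{\rm(a)} Each $U_j$ is a no-slip, divergence-free weak solution, in the whole of $\Omega^\ep$, of
\[
-\Delta U_j+\nabla q_j=-\nabla\cdot\sum_{a+b=j-1}U_a\otimes U_b\qquad(a,b\ge1).
\]

\noindent{\rm(b)} We have $U_j=P_j+V_j$, where $P_j$ is a homogeneous polynomial of degree $j$ in $\R^3_+$, vanishing on $\Gamma$ and extended by zero, and for all $r\ge\ep$,
\[
[\nabla P_j]_r+(r/\ep)^{\frac12}[\nabla V_j]_r\le m\,(Ck^A)^j(\Lambda r)^{j-1}.
\]

\noindent{\rm(c)} For all $r\in[\ep,1]$,
\[
\Big[\nabla\Big(u^\ep-\sum_{j=1}^kU_j\Big)\Big]_r\le m\,(Ck^A\Lambda r)^k.
\]
\end{theorem}

The next theorem shows that the $U_j$ range over a finite-dimensional family depending only on $\Omega^\ep$. Let $\cS_k$ be the space of no-slip solutions $\psi$ of the Stokes equations in the whole of $\Omega$ with $[\nabla\psi]_r=O(r^{k-1})$ as $r\to\infty$.

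\begin{theorem}[Liouville theorem and large-scale analyticity]\label{thm.stokes}
Let $k\ge1$.

\noindent{\rm(i)} The dimension of $\cS_k$ is $\frac32k(k+1)-1$, as in the flat half-space. Every no-slip solution $u$ of the Stokes equations in $\Omega$ with $\liminf_{r\to\infty}r^{-k}[\nabla u]_r=0$ belongs to $\cS_k$.

\noindent{\rm(ii)} If $R\ge Ck^A$ and $u$ is a no-slip solution of the Stokes equations in $B_R\cap\Omega$, there is $\psi\in\cS_k$ such that
\[
[\nabla(u-\psi)]_r\le Ck^A\Big(\frac rR\Big)^k[\nabla u]_R\qquad\mbox{for }Ck^A\le r\le R.
\]
\end{theorem}

\begin{remark}
(i) Once $U_1,\dots,U_{j-1}$ are known, (a) and (b) determine $U_j$ up to a rescaled element of $\cS_j$. The fields $U_1$ and $U_2$ solve the Stokes equations. So the cases $k=1,2$ give the velocity estimates of \cite[Theorems B and C]{HPZ} at the endpoint $\mu=1$, and without periodicity.

\noindent(ii) Optimizing over $k$ in (c) gives an error $Cm\exp(-c(\Lambda r)^{-1/A})$ at the radius $r$.

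\noindent(iii) Theorem \ref{thm.stokes} removes periodicity from the velocity estimate and the Liouville theorem of \cite{HZ}. Part (ii) is a boundary analogue of the large-scale analyticity proved by Armstrong, Kuusi and Smart \cite{AKS} for periodic coefficients.
\end{remark}

At first order we obtain the sharp form of \cite[Theorem 2]{HP}.

\begin{corollary}[local wall law]\label{cor.wall}
Let $u^\ep$ be as in Theorem \ref{thm.exp}. There are $c_1,c_2$, independent of $r$, with $|c_j|\le Cm$ and such that for all $r\in[\ep,1]$,
\begin{equation}\label{wall}
r^{-\frac32}\Big\|u^\ep-\sum_{j=1}^2c_jx_3{\bf e}_j\Big\|_{L^2(B_r\cap\Omega^\ep)}\le Cm(\Lambda r^2+\ep).
\end{equation}
If $\Omega$ is $2\pi$-periodic in $y_1$ and $y_2$, there are $\alpha^{(1)},\alpha^{(2)}\in\R^2\times\{0\}$, depending only on $\Omega$, such that
\[
r^{-\frac32}\Big\|u^\ep-\sum_{j=1}^2c_j(x_3{\bf e}_j+\ep\alpha^{(j)})\Big\|_{L^2(B_r\cap\Omega^\ep)}\le Cm(\Lambda r^2+\ep^{\frac32}r^{-\frac12}).
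\]
\end{corollary}

Neither $r^2$ nor $\ep$ can be improved in \eqref{wall}. This is shown by $x_3^2{\bf e}_1$ over $\Omega=\R^3_+$ and by $(x_3+\ep/2){\bf e}_1$ over $\Omega=\{y_3>-\frac12\}$.

\begin{remark}[what is not proved]
(i) We do not optimize $A$. We do not know whether Theorem \ref{thm.stokes} has an analogue in the range $r\ge Ck$ obtained in \cite{AKS}, nor whether the Gevrey factor $k^{Ak}$ in Theorem \ref{thm.exp} can be removed at scales $r\ge Ck^A\ep$.

\noindent(ii) We do not show that $M^4$ is optimal. However, replacing it by $o(M^4)$ would settle the Liouville problem for no-slip Navier-Stokes flows $U$ in $\R^3_+$ with finite Dirichlet integral $D$, which to our knowledge is open. Indeed $u=\sigma U(\sigma\,\cdot)$ satisfies \eqref{M} with $M^2=\sigma D$, while $[\nabla u]_{s/\sigma}=M^4D^{-2}[\nabla U]_s$ for every $s$.
\end{remark}

\subsection*{Difficulties and strategy}

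We have neither a Caccioppoli inequality nor any control of the pressure in the layer. We avoid both by a divergence-free reflection $E$ of the part of the flow lying in the layer. The field $u-Eu$ solves a Stokes problem in the flat half-space, with a force bounded by the energy in the layer. The non-trapping condition says exactly that this force is small.

Without periodicity there are no cell problems for the correctors. Instead of iterating from scale to scale, we treat all scales at once in a norm with weight $r^{-k+1/2}$. The flat problem is solved in this norm by splitting the force into shells and subtracting Taylor polynomials. This device is classical, see Bers \cite{Bers}, and a dyadic version was used for higher-order correctors by Fischer and Otto \cite{FO}. We take shells of relative width $1/k$, which makes the constants polynomial in $k$. A single finite-dimensional argument, Lemma \ref{lem.key}, then gives both the correctors and the regularity estimates.

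For the nonlinear equations, the force in (a) grows at exactly the rate which could produce logarithms. We exclude them by showing that this force is a homogeneous polynomial up to a term of lower order.

\subsection*{Outline of the paper}
Section \ref{sec.prel} treats the flat problem and the reflection. Section \ref{sec.BL} constructs the correctors. Section \ref{sec.stokes} proves Theorem \ref{thm.stokes}, and Section \ref{sec.main} proves the nonlinear results. Appendix \ref{app.flat} contains two lemmas on the flat half-space. Appendix \ref{app.geom} proves Theorem \ref{thm.lip} (iii) and gives the counterexample.

\subsection*{Notations}
Let $D$ be a ball or a cube. We denote by $\cV(D)$ the space of divergence-free fields in $H^1_0(\Omega\cap D)^3$. A field $u\in H^1(D)^3$ is \emph{admissible} if $\nabla\cdot u=0$ and $\chi u\in H^1_0(\Omega)^3$ for all $\chi\in C_0^\infty(D)$. It is a \emph{solution in $D$ with force} $F\in L^2(D)^{3\times3}$ if moreover
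\[
\int\nabla u:\nabla\varphi=\int F:\nabla\varphi\qquad\mbox{for all }\varphi\in\cV(D).
\]
We speak of a \emph{Stokes solution} if $F=0$, and of a \emph{Navier-Stokes solution} if $F=u\otimes u$. A \emph{global} solution is a solution in every ball. The word \emph{flat} means that $\Omega$ is replaced by $\R^3_+$. Weak solutions of \eqref{NS} are Navier-Stokes solutions in $B_1$ with $\Omega$ replaced by $\Omega^\ep$. This covers the weak solutions of \cite{HP,HPZ,HZ}.

By the Riesz theorem, each $F$ has a solution $w\in\cV(D)$ with $\|\nabla w\|_{L^2(D)}\le\|F\|_{L^2(D)}$, which we call the \emph{energy solution}. Admissible fields vanish for $y_3<-1$, so the Poincar\'e and Sobolev inequalities give
\begin{equation}\label{sob}
[u]_r\le Cr[\nabla u]_r,\qquad[u\otimes v]_r\le Cr^2[\nabla u]_r[\nabla v]_r\qquad(r\ge2).
\end{equation}
We use freely that $[f]_r\le(s/r)^{3/2}[f]_s$ for $r\le s$.

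The letter $K$ denotes a quantity $C(k+1)^A$, where $k$ is the order under consideration. Both $C$ and $A$ may change from line to line. The exponent $A$ is always absolute. The constant $C$ is absolute up to Lemma \ref{lem.reg}, and may depend on $\ell_0$ afterwards.

\section{Preliminaries}\label{sec.prel}

\subsection{Analysis of the half-space problem}

Let $\cP_j$ be the space of flat Stokes solutions which are homogeneous polynomials of degree $j$ in $\R^3_+$. Put $\cP_{\le k}=\cP_1\oplus\dots\oplus\cP_k$ and $\cP_{\le0}=\{0\}$. The Stokes equations can be written as
\[
\partial_3u_3=-\nabla'\cdot u',\qquad\partial_3^2u'=\nabla'p-\Delta'u',\qquad\partial_3p=\Delta'u_3-\nabla'\cdot\partial_3u'.
\]
Hence a no-slip homogeneous polynomial solution is determined by the traces of $\partial_3u'$ and $p$ on $\Gamma$, and these are arbitrary homogeneous polynomials of degree $j-1$. Discarding constant pressures, $\dim\cP_1=2$ and $\dim\cP_j=3j$ for $j\ge2$. Thus $\dim\cP_{\le k}=\frac32k(k+1)-1$ for $k\ge1$.

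The next two lemmas are proved in Appendix \ref{app.flat}.

\begin{lemma}\label{lem.taylor}
There is an absolute $a\ge1$ with the following property. A flat Stokes solution $h$ in $B_s$ is the sum in $B_s$ of its homogeneous Taylor parts $h_j\in\cP_j$, $j\ge1$, and
\[
\sup_{B_r}|\nabla h_j|\le Cj^a(r/s)^{j-1}[\nabla h]_s\qquad\mbox{for all }r>0.
\]
\end{lemma}

\begin{lemma}\label{lem.poly}
Let $2\le j\le k$, and let $F$ be a homogeneous polynomial tensor of degree $j-1$ in $\R^3_+$, extended by zero. There is a global flat solution $P$ with force $F$ which is a homogeneous polynomial of degree $j$ in $\R^3_+$ and satisfies $\sup_{B_1}|\nabla P|\le K\sup_{B_1}|F|$.
\end{lemma}

Write $T_kh=h_1+\dots+h_k$ and $T_0h=0$. Lemma \ref{lem.taylor} gives, for $k\ge0$,
\begin{align}
\sup_{B_r}|\nabla T_kh|&\le K(r/s)^{k-1}[\nabla h]_s\qquad(r\ge s),\label{out}\\
[\nabla(h-T_kh)]_r&\le K(r/s)^k[\nabla h]_s\qquad(r\le s).\label{in}
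\end{align}
For \eqref{in}, sum the series when $r/s\le1-\frac1{2k+2}$. Otherwise $r/s\ge\frac12$ and $(r/s)^k\ge\frac12$, and the triangle inequality suffices.

\begin{lemma}\label{lem.G}
Let $k\ge0$, $\lambda=k-\frac12$ and $\rho>0$. There is a linear map $\cG$ sending each compactly supported $G\in L^2(\R^3)^{3\times3}$ to a global flat solution with force $G$, such that
\[
\sup_{r\ge\rho}r^{-\lambda}[\nabla\cG G]_r\le K\sup_{r\ge\rho}r^{-\lambda}[G]_r.
\]
\end{lemma}

\begin{proof}
Normalize the supremum on the right to $1$, so that $\|G\|_{L^2(B_r)}\le r^{k+1}$ for $r\ge\rho$. Put $s_n=\rho(1+\frac1{k+1})^n$ for $n\ge0$. Let $v_n$ be the finite-energy solution in $\R^3_+$ whose force is the restriction of $G$ to $B_{s_{n+1}}\setminus B_{s_n}$. Let $v_{-1}$ correspond in the same way to $B_\rho$. Then
\[
\|\nabla v_{-1}\|_{L^2}\le\rho^{k+1},\qquad\|\nabla v_n\|_{L^2}\le e\,s_n^{k+1},
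\]
and $v_n$ is a flat Stokes solution in $B_{s_n}$. Define the finite sum
\[
\cG G=v_{-1}+\sum_{n\ge0}(v_n-T_kv_n).
\]
Clearly $[\nabla v_{-1}]_r\le r^\lambda$ for $r\ge\rho$. Using \eqref{in} for $r\le s_n$, and \eqref{out} with the energy bound for $r\ge s_n$, we find
\[
[\nabla(v_n-T_kv_n)]_r\le Kr^\lambda\min\{r/s_n,\,s_n/r\}^{\frac12}.
\]
The sum of these minima to the power $\frac12$ is at most $C(k+1)$.
\end{proof}

\subsection{The rough layer}

For admissible $u$ we use a two-term reflection of Hestenes type. Set $Eu=u$ for $y_3<0$, and for $y_3>0$,
\begin{align*}
(Eu)'(y)&=-3u'(y',-y_3)+4u'(y',-2y_3),\\
(Eu)_3(y)&=3u_3(y',-y_3)-2u_3(y',-2y_3),
\end{align*}
with the convention $u=0$ for $y_3\le-1$. The traces on $\Gamma$ agree. For $y_3>0$ the divergence equals $-3(\nabla\cdot u)(y',-y_3)+4(\nabla\cdot u)(y',-2y_3)=0$. So if $u$ is admissible in $B_{r+1}$, then $Eu\in H^1(B_r)^3$ is divergence-free and
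\begin{equation}\label{E}
\|\nabla Eu\|_{L^2(B_r)}\le C\|\nabla u\|_{L^2(S\cap B_{r+1})}.
\end{equation}
The field $u-Eu$ vanishes in the lower half-space, and flat test fields are test fields for $\Omega$. Hence, if $u$ is a solution with force $F$, then $u-Eu$ is a flat solution in $B_r$ with force $F-\nabla Eu$. The next lemma goes in the opposite direction.

\begin{lemma}\label{lem.flat.to.rough}
Let $P$ be a global flat solution with force $F$, where $F=0$ for $y_3<0$ and $\nabla P-F$ is locally bounded. Then $P$ is a global solution over $\Omega$ with force $F+F'$, where $F'$ depends linearly on $(P,F)$ and
\[
[F']_r\le Cr^{-\frac12}\sup_{B_r}|\nabla P-F|\qquad\mbox{for all }r>0.
\]
\end{lemma}

\begin{proof}
Put $G=\nabla P-F$. If $\varphi\in\cV(B_R)$, then $\varphi-E\varphi$ is a compactly supported flat test field. Hence
\[
\int G:\nabla\varphi=\int_{\R^3_+}G:\nabla E\varphi=\int_SF':\nabla\varphi.
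\]
The last equality defines $F'$, supported in $S$, by the changes of variables $y_3\mapsto-y_3$ and $y_3\mapsto-2y_3$. We have $|F'(y)|\le C(|G(y',-y_3)|+|G(y',-y_3/2)|)$, and $|S\cap B_r|\le\pi r^2$.
\end{proof}

\begin{lemma}\label{lem.layer}
Let $\ell\ge1$, and let $u$ be a solution in $B_{r+10\ell}$ with force $F$. Then
\[
\|\nabla Eu\|_{L^2(B_r)}\le C\omega(\ell)\|\nabla u\|_{L^2(B_{r+10\ell})}+C\|F\|_{L^2(B_{r+10\ell})}.
\]
\end{lemma}

\begin{proof}
Consider the cubes $Q_\ell(z)$, $z\in2\ell\Z^2\times\{0\}$, which meet $B_{r+1}$. They cover $S\cap B_{r+1}$ up to a null set. The cubes $Q_{4\ell}(z)$ lie in $B_{r+10\ell}$ and have bounded overlap. Subtracting from $u$ the energy solution in $Q_{4\ell}(z)$, and using $\omega\le1$, we get
\[
\|\nabla u\|_{L^2(S\cap Q_\ell(z))}\le\omega(\ell)\|\nabla u\|_{L^2(Q_{4\ell}(z))}+2\|F\|_{L^2(Q_{4\ell}(z))}.
\]
Square, sum over $z$, and use \eqref{E}.
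\end{proof}

\section{The boundary layer correctors}\label{sec.BL}

Let $\kappa_k=C_*(k+1)^{A_*}$, where $C_*\ge20$ and $A_*\ge1$ are absolute constants. In this section we assume that the numbers $\ell$ and $\rho$ satisfy
\begin{equation}\tag{H$_k$}\label{H}
\ell\ge1,\qquad\omega(\ell)\le\kappa_k^{-1},\qquad\rho\ge\kappa_k\ell.
\end{equation}
Note that (H$_k$) implies (H$_j$) for $j\le k$. The constants $K$ below do not depend on $C_*$ and $A_*$. We shall use finitely many inequalities of the form $K\kappa_k^{-1/4}\le\frac12$, and we fix $C_*$ and $A_*$ so large that they hold for all $k$. We then set
\[
\delta_0=\kappa_1^{-1}.
\]

\subsection{A weighted estimate}

\begin{lemma}\label{lem.key}
Let $k\ge0$, assume \eqref{H}, and let $R\ge\rho$. Put $\lambda=k-\frac12$ and $\|f\|_*=\sup_{\rho\le r\le R}r^{-\lambda}[f]_r$. Let $\Phi$ be a linear map from $\cP_{\le k}$ to Stokes solutions in $B_R$ such that
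\begin{equation}\label{Phi}
[\nabla(\Phi P-P)]_R\le\kappa_k^{-\frac14}[\nabla P]_R.
\end{equation}
Then for every solution $w$ in $B_R$ with force $F$ there is $P\in\cP_{\le k}$ with
\begin{equation}\label{key}
\|\nabla(w-\Phi P)\|_*+R^{-\lambda}[\nabla P]_R\le K\big(R^{-\lambda}[\nabla w]_R+\|F\|_*\big).
\end{equation}
\end{lemma}

\begin{proof}
Set $R'=R-10\ell$ and $I=[\min\{\rho,R'\},R']$. Since $10\ell\le\rho/(2k+2)$, we have $(R/R')^{k+1}\le2$. Also, for $r\in I$, we have $r+10\ell\in[\rho,R]$ and $(1+10\ell/r)^{k+1}\le e$.

\medskip\noindent{\bf (A linear functional)} For a solution $u$ in $B_R$ with force $F$, put
\[
G=(F-\nabla Eu){\bf 1}_{B_{R'}},\qquad h=u-Eu-\cG G.
\]
Then $h$ is a flat Stokes solution in $B_{R'}$, and $\Pi(u,F)=T_kh\in\cP_{\le k}$ is linear in $(u,F)$. Let
\[
N=\|F\|_*+\omega(\ell)\|\nabla u\|_*<\infty.
\]
By Lemma \ref{lem.layer}, for $r\in I$,
\[
\|\nabla Eu\|_{L^2(B_r)}+\|F\|_{L^2(B_r)}\le C(r+10\ell)^{k+1}N\le Cr^{k+1}N.
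\]
Hence $[G]_r\le Cr^\lambda N$ for all $r\ge\rho$, and Lemma \ref{lem.G} yields
\begin{equation}\label{u-h}
[\nabla(u-h)]_r\le Kr^\lambda N\qquad(r\in I).
\end{equation}
If $R'<\rho$, we have used here the bound on $\cG G$ at the radius $R$.

\medskip\noindent{\bf (A priori estimate)} Suppose that $u=w-\Phi P$ satisfies $\Pi(u,F)=0$. By \eqref{in}, $[\nabla h]_r\le K(r/R')^k[\nabla h]_{R'}$ for $r\le R'$. Together with \eqref{u-h} and $k>\lambda$, this gives
\begin{equation}\label{ap1}
\|\nabla u\|_*\le K\big(N+R^{-\lambda}[\nabla u]_R\big).
\end{equation}
The radii in $[R',R]$ are covered by $(R/R')^{k+1}\le2$.

Next, $T_kh=0$ implies $P=T_k(h+P)$, and in $B_{R'}$ we have
\[
h+P=(h-u)+w-(\Phi P-P).
\]
Apply \eqref{out} with $s=R'$ and $r=R$. By \eqref{u-h} and \eqref{Phi},
\[
[\nabla P]_R\le K\big(R^\lambda N+[\nabla w]_R+\kappa_k^{-\frac14}[\nabla P]_R\big).
\]
We absorb the last term and insert $[\nabla u]_R\le[\nabla w]_R+2[\nabla P]_R$ into \eqref{ap1}. The result is
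\[
\|\nabla u\|_*+R^{-\lambda}[\nabla P]_R\le K\big(R^{-\lambda}[\nabla w]_R+\|F\|_*+\omega(\ell)\|\nabla u\|_*\big).
\]
Since $\omega(\ell)\le\kappa_k^{-1}$, we can absorb again, and \eqref{key} follows.

\medskip\noindent{\bf (Existence)} Take $w=0$ and $F=0$ in the a priori estimate. It shows that the linear map $P\mapsto\Pi(\Phi P,0)$ of $\cP_{\le k}$ into itself is injective. So it is surjective. For general $(w,F)$ we may therefore choose $P$ with $\Pi(\Phi P,0)=\Pi(w,F)$, that is, $\Pi(w-\Phi P,F)=0$.
\end{proof}

\subsection{Construction of the correctors}

\begin{proposition}\label{prop.BL}
Let $k\ge0$ and assume \eqref{H}.

\noindent{\rm(i)} If $[F]_r\le Nr^{k-\frac12}$ for all $r\ge\rho$, there is a global solution $u$ with force $F$ such that $[\nabla u]_r\le KNr^{k-\frac12}$ for all $r\ge\rho$.

\noindent{\rm(ii)} There is a linear map $\Psi$ from $\cP_{\le k}$ to global Stokes solutions such that
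\begin{equation}\label{Psi}
[\nabla(\Psi P-P)]_r\le Kr^{-\frac12}[\nabla P]_r\qquad\mbox{for all }r\ge\rho.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem.flat.to.rough} and \eqref{out}, each $P\in\cP_{\le k}$ is a global solution with a force $F_P$, linear in $P$, such that $[F_P]_r\le Kr^{-1/2}[\nabla P]_r$.

(i) Fix $R\ge\rho$. Let $\Phi P$ be $P$ plus the energy solution in $B_R$ with force $-F_P$. Then \eqref{Phi} holds, because $KR^{-1/2}\le K\kappa_k^{-1/2}\le\kappa_k^{-1/4}$. Apply Lemma \ref{lem.key} to the energy solution $w$ with force $F$, which satisfies $[\nabla w]_R\le NR^{k-1/2}$. We obtain a solution $u_R$ in $B_R$ with force $F$ and
\[
[\nabla u_R]_r\le KNr^{k-\frac12}\qquad(\rho\le r\le R).
\]
By \eqref{sob}, a sequence $u_{R_n}$ with $R_n\to\infty$ converges weakly in $H^1_{loc}$. The limit is the required solution.

(ii) Let $P\in\cP_j$, $1\le j\le k$. Since $[\nabla P]_r=r^{j-1}[\nabla P]_1$, we can apply (i) at order $j-1$ to the force $-F_P$. This gives $V$ such that $P+V$ is a Stokes solution and $[\nabla V]_r\le Kr^{-1/2}[\nabla P]_r$ for $r\ge\rho$. Do this for a basis of each $\cP_j$ which is orthonormal for the norm $[\nabla\,\cdot\,]_1$, and extend linearly. We have $\dim\cP_j\le3j$. Moreover, by Lemma \ref{lem.taylor}, the homogeneous parts of $P\in\cP_{\le k}$ satisfy $[\nabla P_j]_r\le K[\nabla P]_r$. Hence \eqref{Psi} holds.
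\end{proof}

By the choice of $\kappa_k$, the map $\Psi$ satisfies \eqref{Phi} for every $R\ge\rho$. In particular,
\begin{equation}\label{equiv}
\tfrac12[\nabla P]_r\le[\nabla\Psi P]_r\le2[\nabla P]_r\qquad(r\ge\rho).
\end{equation}

\subsection{Correctors for the quadratic term}

Let $j\ge1$ and $\beta\ge0$. We say that a globally admissible field $U$ is \emph{of type $(j,\beta)$} if $U=P+V$, where $P$ is a flat admissible field which is a homogeneous polynomial of degree $j$ in $\R^3_+$, and
\[
\sup_{B_1}|\nabla P|\le\beta,\qquad[\nabla V]_r\le\beta\rho^{\frac12}r^{j-\frac32}\quad(r\ge\rho).
\]
Such a field satisfies $[\nabla U]_r\le C\beta r^{j-1}$ for $r\ge\rho$. When we add fields with the same $j$, the constants $\beta$ add.

\begin{lemma}\label{lem.type}
Assume \eqref{H} and let $1\le j\le k$.

\noindent{\rm(i)} If $U_a$, $U_b$ are of types $(a,\beta_a)$, $(b,\beta_b)$ and $a+b+1=j$, there is a global solution with force $U_a\otimes U_b$ which is of type $(j,K\beta_a\beta_b)$.

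\noindent{\rm(ii)} If $P\in\cP_{\le j}$ and $[\nabla\Psi P]_\rho\le\beta\rho^{j-1}$, then $\Psi P$ is of type $(j,K\beta)$.
\end{lemma}

\begin{proof}
(i) Write $U_a\otimes U_b=F^0+F^1$ with $F^0=P_a\otimes P_b$ and $F^1=P_a\otimes V_b+V_a\otimes U_b$. By \eqref{sob},
\[
[F^1]_r\le C\beta_a\beta_b\rho^{\frac12}r^{j-\frac32}\qquad(r\ge\rho).
\]
Lemma \ref{lem.poly} gives a flat solution $P$ with force $F^0$, homogeneous of degree $j$, with $\sup_{B_1}|\nabla P|\le K\beta_a\beta_b$. By Lemma \ref{lem.flat.to.rough}, over $\Omega$ it has force $F^0+F'$, where $[F']_r\le K\beta_a\beta_b r^{j-3/2}$. Let $V$ be given by Proposition \ref{prop.BL} (i) at order $j-1$ for the force $F^1-F'$. Then $P+V$ is the required solution.

(ii) By \eqref{equiv} and Lemma \ref{lem.taylor}, the homogeneous parts of $P$ satisfy
\[
\sup_{B_r}|\nabla P_i|\le K\beta\rho^{j-1}(r/\rho)^{i-1}.
\]
For $i=j$ the right-hand side is $K\beta r^{j-1}$. For $i<j$ and $r\ge\rho$ it is at most $K\beta\rho^{1/2}r^{j-3/2}$. Finally, $[\nabla(\Psi P-P)]_r\le K\beta r^{j-3/2}$ by \eqref{Psi}.
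\end{proof}

\section{Regularity for the Stokes equations}\label{sec.stokes}

\subsection{Approximation and Lipschitz lemmas}

\begin{lemma}\label{lem.reg}
Assume {\rm(H$_{k+1}$)}, and let $\Psi$ be the corresponding map on $\cP_{\le k+1}$. Let $0\le j\le k$ and $R\ge\rho$. For every Stokes solution $u$ in $B_R$ there is $P\in\cP_{\le j}$ with
\[
[\nabla(u-\Psi P)]_r\le K(r/R)^j[\nabla u]_R\qquad(\rho\le r\le R).
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem.key} at order $j+1$, with $\Phi=\Psi$, gives $\tilde P\in\cP_{\le j+1}$ such that
\[
[\nabla(u-\Psi\tilde P)]_r\le K(r/R)^{j+\frac12}[\nabla u]_R,\qquad[\nabla\tilde P]_R\le K[\nabla u]_R.
\]
By \eqref{equiv} and Lemma \ref{lem.taylor}, the part $\tilde P_{j+1}$ of degree $j+1$ satisfies
\[
[\nabla\Psi\tilde P_{j+1}]_r\le K(r/R)^j[\nabla u]_R.
\]
Take $P=\tilde P-\tilde P_{j+1}$.
\end{proof}

So far $\omega$ has to be smaller at each order. We now show that smallness at one scale is enough. The same argument covers small Navier-Stokes solutions.

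\begin{lemma}\label{lem.lip}
There is an absolute $\eta\in(0,1]$ such that the following holds whenever $\omega(\ell_0)\le\delta_0$. Let $R\ge1$. Let $u$ be a Stokes solution in $B_R$, or a Navier-Stokes solution in $B_R$ with $R^2[\nabla u]_R\le\eta$. Then
\begin{equation}\label{lip1}
[\nabla u]_r\le C[\nabla u]_R\qquad(1\le r\le R).
\end{equation}
Moreover, $\omega(\ell)\le C\ell^{-1/2}$ for all $\ell\ge1$. Here $C$ depends only on $\ell_0$.
\end{lemma}

\begin{proof}
Condition (H$_1$) holds with $\ell=\ell_0$ and $\rho=\kappa_1\ell_0$. Radii in $[1,\rho]$ cost only a factor $\rho^{3/2}$. So we may assume $R\ge\rho$, and it suffices to bound
\[
X=\sup_{\rho\le r\le R}[\nabla u]_r<\infty.
\]
Apply Lemma \ref{lem.key} with $k=1$ and $\Phi=\Psi$. For $P\in\cP_1$ we have $[\nabla\Psi P]_r\le2[\nabla P]_R$. Hence, with an absolute constant $C_0$,
\[
X\le C_0\big([\nabla u]_R+R^{\frac12}\|F\|_*\big).
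\]
This proves \eqref{lip1} if $F=0$. If $F=u\otimes u$, then \eqref{sob} gives, with an absolute $C_1$,
\[
r^{-\frac12}[F]_r\le C_1r^{\frac32}[\nabla u]_r^2\le C_1R^{\frac32}[\nabla u]_R\,X.
\]
So $R^{1/2}\|F\|_*\le C_1\eta X$, and this term is absorbed if $C_0C_1\eta\le\frac12$.

The hypothesis is invariant under horizontal translations, so \eqref{lip1} holds around every point of $\Gamma$. Let $u$ be a Stokes solution in $Q_{4\ell}(z)$ with $\|\nabla u\|_{L^2}\le1$. For $\zeta\in\Gamma\cap Q_\ell(z)$ we have $B_{3\ell}(\zeta)\subset Q_{4\ell}(z)$, and therefore $\|\nabla u\|^2_{L^2(B_2(\zeta))}\le C\ell^{-3}$. The set $S\cap Q_\ell(z)$ is covered by $C\ell^2$ such balls. Thus $\omega(\ell)^2\le C\ell^{-1}$.
\end{proof}

Consequently, if $\Omega$ is non-trapping at scale $\ell_0$, then \eqref{H} holds for every $k$, with
\begin{equation}\label{rho}
\ell=C\kappa_k^2,\qquad\rho=\rho_k:=C\kappa_k^3\le K.
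\end{equation}

\subsection{Proof of Theorem \ref{thm.stokes}}
Take $\rho=\rho_{k+1}$. By \eqref{equiv}, $\Psi$ maps $\cP_{\le k}$ injectively into $\cS_k$. Part (ii) is then Lemma \ref{lem.reg} with $j=k$.

Let $u$ be a global Stokes solution with $\liminf_{R\to\infty}R^{-k}[\nabla u]_R=0$, and fix $r\ge\rho$. Letting $R\to\infty$ along a suitable sequence in Lemma \ref{lem.reg}, we see that $u$ lies in the closure of $\Psi\cP_{\le k}$ for the norm $[\nabla\,\cdot\,]_r$. This space is finite-dimensional, so $u=\Psi P$ in $B_r$ for some $P\in\cP_{\le k}$. By \eqref{equiv} at the radius $\rho$, $P$ does not depend on $r$. Hence $u\in\Psi\cP_{\le k}$. This applies in particular to the elements of $\cS_k$, so $\cS_k=\Psi\cP_{\le k}$ and (i) follows.\qed

\section{Proof of the main results}\label{sec.main}

\subsection{The nonlinear iteration lemma}

\begin{lemma}\label{lem.itr}
Let $\Omega$ be non-trapping at scale $\ell_0$, let $k\ge1$, and let $R\ge\rho=\rho_{k+1}$. Let $u$ be a Navier-Stokes solution in $B_R$ with $[\nabla u]_R\le\mu$, where $\mu R^2\le\eta$. There are $1\le B\le K$ and fields $U_1,\dots,U_k$ such that, for $1\le j\le k$:
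\begin{itemize}
\item $U_j$ is a global solution with force $F_j=\sum_{a+b=j-1}U_a\otimes U_b$, and it is of type $(j,\mu B^{2j-1}R^{1-j})$;
\item $Z_j=u-U_1-\dots-U_j$ satisfies $[\nabla Z_j]_r\le\mu B^{2j-1}(r/R)^j$ for $\rho\le r\le R$.
\end{itemize}
\end{lemma}

\begin{proof}
We work under (H$_{k+1}$) and argue by induction on $j$. The constants $K$ do not depend on $j$ or on $B$, which is chosen at the end. Put $Z_0=u$. Assume the assertions for the indices $1,\dots,j-1$, and set $N=\mu B^{2j-2}$. By Lemma \ref{lem.lip} and the induction hypothesis,
\begin{equation}\label{Z}
[\nabla u]_r\le C\mu,\qquad[\nabla Z_{j-1}]_r\le CN(r/R)^{j-1}\qquad(\rho\le r\le R).
\end{equation}

The forces $F_j$ and $F_{j+1}$ involve only $U_1,\dots,U_{j-1}$. If $i\in\{j,j+1\}$ and $a+b=i-1$, the product of the type constants of $U_a$ and $U_b$ is
\[
\mu^2B^{2i-4}R^{3-i}\le NR^{1-i},
\]
because $\mu R^2\le1$. By Lemma \ref{lem.type} (i), there is a global solution $U_i^*$ with force $F_i$ which is of type $(i,KNR^{1-i})$. We take $U_i^*=0$ if $i\le2$. In particular,
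\begin{equation}\label{Ustar}
[\nabla U_i^*]_r\le KN(r/R)^{i-1}\qquad(r\ge\rho,\ i=j,j+1).
\end{equation}

The field $Z_{j-1}-U_j^*-U_{j+1}^*$ is a solution in $B_R$ with force
\[
H=u\otimes u-\sum_{a+b\le j}U_a\otimes U_b=\sum_{a=1}^{j-1}U_a\otimes Z_{j-a}+Z_{j-1}\otimes u.
\]
By \eqref{sob}, \eqref{Z}, the induction hypothesis and $\mu r^2\le(r/R)^2$, we have
\[
[H]_r\le KN(r/R)^{j+1}\qquad(\rho\le r\le R).
\]
Extend $H$ by zero outside $B_R$. Then $[H]_r\le KN(r/R)^{j+1/2}$ for all $r\ge\rho$. Proposition \ref{prop.BL} (i) at order $j+1$ gives a global solution $Y$ with force $H$ and
\begin{equation}\label{Y}
[\nabla Y]_r\le KN(r/R)^{j+\frac12}\qquad(r\ge\rho).
\end{equation}

Now $w=Z_{j-1}-U_j^*-U_{j+1}^*-Y$ is a Stokes solution in $B_R$ with $[\nabla w]_R\le KN$. Lemma \ref{lem.reg} gives $P\in\cP_{\le j}$ with $[\nabla(w-\Psi P)]_r\le KN(r/R)^j$. We define
\[
U_j=U_j^*+\Psi P.
\]
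Then $Z_j=(w-\Psi P)+U_{j+1}^*+Y$, so \eqref{Ustar} and \eqref{Y} give
\[
[\nabla Z_j]_r\le KN(r/R)^j\qquad(\rho\le r\le R).
\]
Finally, $\Psi P=Z_{j-1}-U_j^*-Z_j$ in $B_R$. Hence $[\nabla\Psi P]_\rho\le KN(\rho/R)^{j-1}$. By Lemma \ref{lem.type} (ii), $U_j$ is of type $(j,KNR^{1-j})$. The induction closes when $B$ is the largest of the constants $K$ above.
\end{proof}

\subsection{Proof of Theorem \ref{thm.lip} (i) and Theorem \ref{thm.exp}}

The field $u(y)=\ep u^\ep(\ep y)$ is a Navier-Stokes solution over $\Omega$ in $B_{1/\ep}$, and $[\nabla u]_{r/\ep}=\ep^2[\nabla u^\ep]_r$. Set
\[
r_0=\eta^2\Lambda^{-1},\qquad R=r_0/\ep,\qquad\mu=\ep^2Mr_0^{-\frac32}=\eta^{-3}\ep^2m.
\]
By \eqref{M}, $[\nabla u]_R\le\mu$. Also $\mu R^2=Mr_0^{1/2}\le\eta$.

\medskip\noindent{\bf (Velocity)} For $r\ge r_0$ we have $[\nabla u^\ep]_r\le Mr_0^{-3/2}\le Cm$. For $\ep\le r\le r_0$, Lemma \ref{lem.lip} gives the same bound. As $m\le C(M+M^4)$, this is the gradient estimate in \eqref{lip}. The estimate of $[u^\ep]_r$ follows from \eqref{sob}. Here and below, radii in $[\ep,2\ep]$ are handled by the inclusion $B_r\subset B_{2\ep}$.

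\medskip\noindent{\bf (Expansion)} Let $\rho=\rho_{k+1}$. If $R<\rho$, take all $U_j=0$. Then $\Lambda r\ge\eta^2/\rho$ for $r\ge\ep$, and (c) follows from $[\nabla u^\ep]_r\le Cm$ and \eqref{rho}.

If $R\ge\rho$, let $\tilde U_j=\tilde P_j+\tilde V_j$ and $Z_k$ be given by Lemma \ref{lem.itr}. Using $[f]_s\le\rho^{3/2}[f]_\rho$ for $1\le s\le\rho$, we obtain
\begin{align*}
[\nabla\tilde P_j]_s+s^{\frac12}[\nabla\tilde V_j]_s&\le C\mu(B\rho)^{2j}(s/R)^{j-1}\qquad(s\ge1),\\
[\nabla Z_k]_s&\le\mu(B\rho)^{3k}(s/R)^k\qquad(1\le s\le R).
\end{align*}
Put $U_j(x)=\ep^{-1}\tilde U_j(x/\ep)$ and $s=r/\ep$, so that $s/R=\eta^{-2}\Lambda r$. Since $B\rho\le Ck^A$, we get (a), (b), and (c) for $r\le r_0$. For $r_0\le r\le1$ we have $\Lambda r\ge\eta^2$, and (c) follows from (b), the bound $[\nabla u^\ep]_r\le Cm$ and the triangle inequality. This proves Theorem \ref{thm.exp}.

\medskip\noindent{\bf (Pressure)} Let $\bar p_r$ be the mean of $p^\ep$ on $B_r^+$, and put $\theta(r)=r^{-3/2}\|p^\ep-\bar p_r\|_{L^2(B_r^+)}$. For any constant matrix $\mathsf A$ we have $\nabla p^\ep=\nabla\cdot(\nabla u^\ep-\mathsf A-u^\ep\otimes u^\ep)$ in $B_1^+$. The Bogovskii operator of the half-ball therefore gives
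\[
\theta(r)\le Cr^{-\frac32}\|\nabla u^\ep-\mathsf A\|_{L^2(B_r^+)}+C[u^\ep\otimes u^\ep]_r.
\]
Let $r\ge2\ep$. First take $\mathsf A=\nabla P_1$ from Theorem \ref{thm.exp} with $k=1$, and then $\mathsf A=0$. Using \eqref{sob} and $m\le\Lambda^2$, we find
\[
\theta(r)\le Cm\big(\Lambda r+(\ep/r)^{\frac12}+\Lambda^2r^2\big),\qquad\theta(r)\le C\big(Mr^{-\frac32}+M^2r^{-1}\big).
\]
Use the first bound for $r\le\Lambda^{-1}$ and the second for $r>\Lambda^{-1}$. The sum of $\theta(r)$ over dyadic $r\in[2\ep,1]$ is then at most $Cm$. Since $|\bar p_{r'}-\bar p_r|\le C\theta(r)$ for $r/2\le r'\le r$, telescoping completes the proof of \eqref{lip}.\qed

\subsection{Proof of Theorem \ref{thm.lip} (ii)}
Let $\ell\ge2$ and $\ep=1/\ell$. After a translation and a dilation, $\omega(\ell)$ is computed from Stokes solutions $h$ in $Q_4=Q_4(0)$ over translates of $\Omega^\ep$. Normalize $\|\nabla h\|_{L^2(Q_4)}=t$, with $t>0$ small.

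Admissible fields satisfy $\|v\|_{L^4(Q_4)}\le C\|\nabla v\|_{L^2(Q_4)}$. So the map sending $w\in\cV(Q_4)$ to the energy solution with force $(h+w)\otimes(h+w)$ is a contraction of the ball $\{\|\nabla w\|_{L^2}\le t\}$. Its fixed point gives a Navier-Stokes solution $u=h+w$ with $\|\nabla w\|_{L^2}\le Ct^2$.

If $2t\le M$, the hypothesis applies to $u$ in $B_1(\zeta)$ for every $\zeta\in\Gamma\cap Q_1$. It gives $\|\nabla u\|^2_{L^2(B_{2\ep}(\zeta))}\le C'\ep^3$, with $C'$ independent of $\ep$, $\zeta$ and $h$. The set $(\ep S)\cap Q_1$ is covered by $C\ep^{-2}$ of these balls. Hence
\[
t\,\omega(\ell)\le C(C'\ep)^{\frac12}+Ct^2.
\]
Choosing $t=\ep^{1/4}$ shows that $\omega(\ell)\to0$ as $\ell\to\infty$.\qed

\subsection{Proof of Corollary \ref{cor.wall}}
For $j=1,2$ let $W^{(j)}=\Psi(y_3^+{\bf e}_j)=y_3^+{\bf e}_j+V^{(j)}$, where $y_3^+=\max\{y_3,0\}$. Apply Theorem \ref{thm.exp} with $k=1$. Then $P_1=\sum_jc_jx_3^+{\bf e}_j$ with $|c_j|\le Cm$. By \eqref{lip1}, a global Stokes solution with $[\nabla\,\cdot\,]_r\to0$ as $r\to\infty$ vanishes. Hence $U_1=\sum_jc_j\ep W^{(j)}(\cdot/\ep)$. By (c) and \eqref{sob},
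\begin{equation}\label{first}
\Big[u^\ep-\sum_{j=1}^2c_j\big(x_3^+{\bf e}_j+\ep V^{(j)}(\cdot/\ep)\big)\Big]_r\le Cm\Lambda r^2.
\end{equation}
It remains to estimate $V=V^{(j)}$.

Apply \eqref{lip1} to $W^{(j)}$ around $z\in\Gamma$, with an outer radius larger than $|z|+\rho$. This gives $\|V\|_{H^1(Q_1(z))}\le C$ uniformly in $z$. So the trace $g$ of $V$ on $\Gamma$ is bounded in $H^{1/2}_{uloc}(\R^2)^3$.

We use the following facts from \cite[Subsection 2.1]{HP}. The Poisson kernel $\mathsf U$ of the Stokes equations in $\R^3_+$ satisfies $|\mathsf U(y)|\le Cy_3|y|^{-3}$. For such $g$, the field $v(\cdot,y_3)=\mathsf U(\cdot,y_3)*g$ solves the Stokes equations with trace $g$, and $\nabla v$ is bounded in $L^2$ on vertical half-columns of unit section.

The difference $V-v$, extended by zero below $\Gamma$, is a global flat Stokes solution with $[\nabla\,\cdot\,]_r\to0$. It vanishes by Lemma \ref{lem.taylor}. The norm of $\mathsf U(\cdot,y_3)$ in $L^1(\R^2)$ is bounded, so $V(\cdot,y_3)$ is bounded in $L^2_{uloc}$ uniformly in $y_3>0$. Therefore $[V]_s\le C$ for $s\ge1$. Since $|x_3^+-x_3|\le\ep$ in $\Omega^\ep$, \eqref{wall} follows from \eqref{first}.

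Now let $\Omega$ be periodic. The difference between $W^{(j)}$ and its translate by a period is a Stokes solution with $[\nabla\,\cdot\,]_r\to0$, so $V$ is periodic. Let $\alpha^{(j)}$ be the mean of $g$. The Fourier series of $v$, computed in \cite[Subsection 3.3]{HP}, gives
\[
|V(y)-\alpha^{(j)}|\le Ce^{-y_3/2}\qquad(y_3>1).
\]
The horizontal mean of $W^{(j)}_3$ is independent of $y_3$ and vanishes for $y_3<-1$, so $\alpha^{(j)}_3=0$. We conclude that
\[
\|W^{(j)}-y_3{\bf e}_j-\alpha^{(j)}\|_{L^2(B_s\cap\Omega)}\le Cs\qquad(s\ge1).
\]
Taking $s=r/\ep$ and using \eqref{first} gives the second estimate.\qed

\appendix

\section{Regularity theory in the flat half-space}\label{app.flat}

We use two classical facts. First, flat solutions with smooth force, and their pressures, are smooth up to $\Gamma$; see \cite[Chapter IV]{Galdi}. Second, the Green tensor of the Stokes equations in $\R^3_+$ and its pressure are given by an explicit image system \cite{Blake}. Their entries are finite sums of terms
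\begin{equation}\label{green}
\pi(x,y)|x-y|^{-n}\quad\mbox{or}\quad\pi(x,y)|x-y^*|^{-n},
\end{equation}
where $\pi$ is a polynomial, $n\ge1$ is an integer and $y^*=(y',-y_3)$. Their derivatives have the same form.

\begin{proof}[Proof of Lemma \ref{lem.taylor}]
By scaling, let $s=1$ and $[\nabla h]_1=1$. Normalize the pressure $q$ so that $\|q\|_{L^2(B_1^+)}\le C$. Comparing Taylor expansions in the equations shows that $h_j\in\cP_j$.

Let $0<\delta\le\frac14$. Choose $\chi\in C_0^\infty(B_1)$ with $\chi=1$ on $B_{1-2\delta}$ and $|\nabla^i\chi|\le C\delta^{-i}$ for $i=1,2$. The pair $(\chi h,\chi q)$ solves the no-slip Stokes system in $\R^3_+$ with right-hand side and divergence
\[
f=-2\nabla\chi\cdot\nabla h-h\Delta\chi+q\nabla\chi,\qquad g=h\cdot\nabla\chi.
\]
Both are supported in $\{1-2\delta\le|y|\le1\}$, and $\|f\|_{L^1}+\|g\|_{L^1}\le C\delta^{-2}$. By Green's formula, in $B_{1-2\delta}^+$ the gradient $\nabla h$ is an integral of $f$ and $g$ against kernels of the form \eqref{green}.

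Fix $x\in B_1^+$ and let $t$ be complex with $|t|\le1-3\delta$. If $\vartheta$ is the angle between $x$ and $y$, then
\[
\sum_{i=1}^3(tx_i-y_i)^2=|y|^2(1-\tau e^{{\rm i}\vartheta})(1-\tau e^{-{\rm i}\vartheta}),\qquad\tau=t|x|/|y|.
\]
The same identity holds for $y^*$. On the support of $f$ and $g$ we have $|\tau|\le1-\delta$, so both factors have real part at least $\delta$. Hence $t\mapsto(\nabla h)(tx)$, defined for $0<t<1-3\delta$, extends holomorphically to the disc $|t|<1-3\delta$. There it is bounded by $C\delta^{-a}$, with $a$ absolute.

Its Taylor series is $\sum_jt^{j-1}\nabla h_j(x)$. Cauchy's inequality with $\delta=1/(4j)$ gives $|\nabla h_j(x)|\le Cj^a$. Since $\delta$ is arbitrary, $\nabla h=\sum_j\nabla h_j$ in $B_1^+$. As all the fields vanish on $\Gamma$, also $h=\sum_jh_j$. The lemma follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.poly}]
Let $\sup_{B_1}|F|=1$, and let $v$ be the flat energy solution in $B_1$ with force $F$. Its homogeneous Taylor part $P$ of degree $j$ is a flat solution with force $F$. So $h=v-P$ is a flat Stokes solution with $h_j=0$.

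Put $t=1-\frac1{2j}$, so that $t^{-j}\le2$, and let
\[
w=v-t^{-j}v(t\,\cdot)=h-t^{-j}h(t\,\cdot).
\]
This is a flat Stokes solution in $B_1$ with $[\nabla w]_1\le C$. Its Taylor parts are $w_i=(1-t^{i-j})h_i$, and $|1-t^{i-j}|\ge\frac1{2j}$ for $i\ne j$. By Lemma \ref{lem.taylor},
\[
\sup_{B_t}|\nabla h|\le Cj\sum_{i\ge1}i^at^{i-1}\le Cj^{a+2}.
\]
Thus $[\nabla P]_t\le Cj^{a+2}$, and $[\nabla P]_1\le Cj^{a+2}$ by homogeneity.

Finally, a polynomial $\pi$ of degree at most $j$ satisfies Markov's inequality $\sup|\nabla\pi|\le Cj^2\sup|\pi|$ on the convex set $B_1^+$. So $|\pi|\ge\frac12\sup|\pi|$ on a subset of measure at least $cj^{-6}$, and $\sup_{B_1^+}|\pi|\le Cj^3\|\pi\|_{L^2(B_1^+)}$. Apply this to the entries of $\nabla P$.
\end{proof}

\section{Non-trapping domains}\label{app.geom}

\subsection{A sufficient condition}
It is enough to have a right inverse of the divergence which loses one derivative.

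\begin{proposition}\label{prop.div}
Let $L\ge1$. Assume that for all $z\in\Gamma$, $\ell\ge1$ and $f\in H^1_0(\Omega\cap Q_{2\ell}(z))$ with $\int f=0$, there is $\phi\in H^1_0(\Omega\cap Q_{4\ell}(z))^3$ such that
\begin{equation}\label{div}
\nabla\cdot\phi=f,\qquad\|\nabla\phi\|_{L^2}\le L\big(\|f\|_{L^2}+\|\nabla f\|_{L^2}\big).
\end{equation}
Then $\Omega$ is non-trapping at a scale depending only on $L$.
\end{proposition}

\begin{proof}
Otherwise, for each integer $n\ge2$ there is a domain $\Omega_n$ satisfying the hypothesis with $\omega(n)>\delta_0$. After a translation and a dilation, we obtain Stokes solutions $u_n$ over $n^{-1}\Omega_n$ in $Q_4$ with
\[
\|\nabla u_n\|_{L^2(Q_4)}\le1,\qquad\|\nabla u_n\|_{L^2(Q_1\cap\{x_3<0\})}>\delta_0.
\]
Along a subsequence, $u_n\to u$ weakly in $H^1(Q_4)$ and strongly in $L^2(Q_4)$. The limit is divergence-free and vanishes for $x_3<0$. So $w_n=u_n-u$ is admissible over $n^{-1}\Omega_n$.

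Let $\chi\in C_0^\infty(Q_2)$ be nonnegative with $\chi=1$ on $Q_1$. The function $f_n=\nabla\cdot(\chi w_n)=w_n\cdot\nabla\chi$ has zero mean and belongs to $H^1_0(n^{-1}\Omega_n\cap Q_2)$. It is bounded in $H^1$ and tends to zero in $L^2$. The dilated form of \eqref{div} gives $\phi_n$ with $\nabla\cdot\phi_n=f_n$ and
\[
\|\nabla\phi_n\|_{L^2}\le L\big(\|f_n\|_{L^2}+n^{-1}\|\nabla f_n\|_{L^2}\big)\to0.
\]
Testing the equation of $u_n$ with $\chi w_n-\phi_n$ shows that $\int\chi\nabla u_n:\nabla w_n\to0$. By weak convergence, $\int\chi\nabla u:\nabla w_n\to0$ as well. Therefore $\nabla w_n\to0$ in $L^2(Q_1)$. Since $\nabla u=0$ for $x_3<0$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lip} {\rm(iii)}]
Let $\Omega=\{y_3>\gamma(y')\}$. We correct the divergence in the layer by vertical integration, an idea used for the pressure over Lipschitz graphs in \cite{GM,HP}. Fix a smooth $\xi:\R\to[0,1]$ with $\xi=1$ on $(-\infty,0]$ and $\xi=0$ on $[1,\infty)$, and set
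\[
\phi^1(y)=\xi(y_3)\Big(\int_{-1}^{y_3}f(y',t)\dd t\Big){\bf e}_3.
\]
Then $\|\phi^1\|_{H^1}\le C\|f\|_{H^1}$ with an absolute constant.

If $f\in C_0^\infty(\Omega\cap Q_{2\ell}(z))$, then $\phi^1$ is supported in the compact set
\[
({\rm supp}\,f+[0,\infty){\bf e}_3)\cap\{y_3\le1\}.
\]
This set lies in $\Omega\cap Q_{2\ell}(z)$, because $\Omega$ is invariant under upward translations. By density, $\phi^1\in H^1_0(\Omega\cap Q_{2\ell}(z))^3$ for every $f\in H^1_0(\Omega\cap Q_{2\ell}(z))$.

If $\int f=0$, the function $f-\nabla\cdot\phi^1$ has zero mean, vanishes for $y_3<0$, and has $L^2$ norm at most $C\|f\|_{L^2}$. The Bogovskii operator of the box $Q_{2\ell}(z)\cap\R^3_+$ has a norm independent of $\ell$. It writes this function as $\nabla\cdot\phi^2$. So $\phi=\phi^1+\phi^2$ satisfies \eqref{div} with an absolute $L$.

Now let $\Omega$ be a bumpy John domain. By the definition in \cite{HPZ}, there is a John domain $D$, with a fixed constant, such that
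\[
\Omega\cap Q_{2\ell}(z)\subset D\subset\Omega\cap Q_{4\ell}(z).
\]
By the theorem of Acosta, Dur\'an and Muschietti \cite{ADM}, every $f\in L^2(D)$ with zero mean is the divergence of some $\phi\in H^1_0(D)^3$ with $\|\nabla\phi\|_{L^2}\le L\|f\|_{L^2}$. Here $L$ depends only on the John constant. In both cases Proposition \ref{prop.div} applies.
\end{proof}

\subsection{Example}\label{sec.example}
Let $\mathcal T=\{y_2^2+(y_3+\frac12)^2<\frac1{16}\}$, a pipe inside $S$. Let $\Omega$ be the union of $\R^3_+$, $\mathcal T$, and one bounded channel joining them, chosen so that $\partial\Omega$ is smooth. Consider the Poiseuille flow
\[
u=\big(\tfrac1{16}-y_2^2-(y_3+\tfrac12)^2\big){\bf e}_1\quad\mbox{in }\mathcal T,\qquad u=0\quad\mbox{elsewhere}.
\]
It is a Stokes solution in every cube which avoids the channel. Hence $\omega(\ell)\ge\frac12$ for all $\ell$.

Translate $\Omega$ along the pipe so that the channel lies outside $B_{1/\ep}$. Since $u\cdot\nabla u=0$, the field $u^\ep=u(\cdot/\ep)$ solves \eqref{NS}. It satisfies $\|u^\ep\|_{H^1(B_1)}\le C$, whereas $[u^\ep]_r\ge c\ep/r$ for $2\ep\le r\le1$. So the estimate $[u^\ep]_r\le Cr$ fails at all scales $2\ep\le r\ll\ep^{1/2}$.

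\end{document}
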